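\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip}

\title{Forests and masses in Erd\H{o}s-Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mass on a graph is a monotone, subadditive function on sets of vertices, taking the value zero on the empty set and one on the whole vertex set. We prove that for every forest $T$ there exists $\epsilon>0$ such that, for every graph with no induced copy of $T$ and every mass on it, either some vertex or its neighbourhood has mass at least $\epsilon$, or there are two disjoint sets of mass at least $\epsilon$ with no edges between them. Only forests have this property. Liebenau, Pilipczuk, Seymour and Spirkl proved it for caterpillar subdivisions, and Chudnovsky, Scott, Seymour and Spirkl proved it for all forests when mass is proportional to cardinality.

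As a consequence, every non-complete graph $G$ with no induced copy of $T$ and with clique number at most $w\ge 2$ has two disjoint sets with no edges between them, each of chromatic number at least $w^{-O(\log w)}\chi(G)$.
\end{abstract}

\section{Introduction}

Much of the work on graphs with an excluded induced subgraph is driven by a problem of Erd\H{o}s and Hajnal~\cite{EH}:

\begin{thm}\label{EHconj}
{\bf Conjecture: }Given any graph $H$, there is some $c>0$ such that each $H$-free graph $G$ has a clique or stable set with at least $|G|^c$ vertices.
\end{thm}
(Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\em copy} of $H$ is an induced subgraph isomorphic to $H$, and $G$ is {\em $H$-free} if it has no copy of $H$. We write $\omega(G)$ and $\chi(G)$ for the clique number and the chromatic number, and $N(v)$ for the set of neighbours of $v$.) The conjecture remains open, although it has recently been proved for all paths~\cite{huang,nguyenpaths}.

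One productive approach has been to look for large {\em anticomplete} sets, that is, disjoint sets with no edges between them. Bousquet, Lagoutte and Thomass\'e~\cite{BLT} found such sets, of linear size, in sparse graphs excluding a path. Liebenau, Pilipczuk, Seymour and Spirkl~\cite{cats} did the same for every {\em caterpillar subdivision}, meaning a tree in which some path passes through every vertex of degree at least three. They conjectured that every forest can be handled, and Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} proved this:

\begin{thm}\label{counting}
Let $T$ be a forest. There exists $\epsilon>0$ such that every $T$-free graph $G$ with $|G|\ge 2$ has a vertex of degree at least $\epsilon|G|$, or two anticomplete sets each of cardinality at least $\epsilon|G|$.
\end{thm}

The theorem of~\cite{cats} is stronger than this in another respect, because it does not measure sets by their cardinality. A {\em mass} on a finite set $V$ is a real function $\mu$ on the subsets of $V$ such that
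\begin{itemize}
\item $\mu(\emptyset)=0$ and $\mu(V)=1$;
\item $\mu(X)\le\mu(Y)$ whenever $X\subseteq Y$; and
\item $\mu(X\cup Y)\le \mu(X)+\mu(Y)$ for all $X,Y$.
\end{itemize}
A mass on a graph is a mass on its vertex set. Normalized cardinality is one example. Another, far from additive, is $\chi(G[X])/\chi(G)$. The main theorem of~\cite{cats}, in its general form, is:

\begin{thm}\label{caterpillar}
Let $T$ be a caterpillar subdivision. There exists $\epsilon>0$ such that, if $\mu$ is a mass on a $T$-free graph, then some vertex $v$ satisfies $\max(\mu(\{v\}),\mu(N(v)))\ge\epsilon$, or there are two anticomplete sets each of mass at least $\epsilon$.
\end{thm}

Neither of \ref{counting} and \ref{caterpillar} contains the other. The proof of \ref{counting} counts disjoint copies of smaller trees, and these counts have no evident analogue for a function that is only subadditive. For masses, \ref{caterpillar} was extended in~\cite{pure2} to give an induced subdivision of any fixed graph, with one prescribed path left unsubdivided; but as far as we know, no tree other than a caterpillar subdivision was known to satisfy \ref{caterpillar}. We will prove the common generalization:

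\begin{thm}\label{mainthm}
Let $T$ be a forest. There exists $\epsilon>0$ such that for every $T$-free graph $G$ and every mass $\mu$ on $G$, one of the following holds:
\begin{itemize}
\item some vertex $v$ satisfies $\mu(\{v\})\ge\epsilon$;
\item some vertex $v$ satisfies $\mu(N(v))\ge\epsilon$;
\item there are anticomplete sets $A,B$ with $\mu(A),\mu(B)\ge\epsilon$.
\end{itemize}
\end{thm}
This settles which graphs $T$ have the property. If $T$ has a cycle, then Erd\H{o}s's random graphs of large girth~\cite{girth} show that even the statement of \ref{counting} fails (see~\cite{cats,pure1}). The proof of \ref{mainthm}, given in the next section, uses neither \ref{counting} nor \ref{caterpillar}.

Because the mass is arbitrary, \ref{mainthm} has a formulation with no numerical weights in it. A {\em closed neighbourhood} is a set of the form $N(v)\cup\{v\}$.

\begin{thm}\label{cover}
For every forest $T$ there is an integer $k$ with the following property. Let $G$ be $T$-free, and let $\mathcal{S}$ be a family of subsets of $V(G)$ that contains at least one of $A,B$ whenever $A,B$ are anticomplete. Then $V(G)$ is the union of at most $k$ sets, each of which is a closed neighbourhood or a member of $\mathcal{S}$.
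\end{thm}
\noindent{\bf Proof of \ref{cover}, assuming \ref{mainthm}.}\ \
Take $\epsilon$ from \ref{mainthm}, and let $k=\lfloor 1/\epsilon\rfloor$. We may assume that $V(G)\ne\emptyset$. For $X\subseteq V(G)$, let $n(X)$ be the least number of sets, each a closed neighbourhood or a member of $\mathcal{S}$, whose union includes $X$. Then $n(X)/n(V(G))$ is a mass. We have $n(\{v\}),n(N(v))\le 1$ for each vertex $v$, and $\min(n(A),n(B))\le 1$ whenever $A,B$ are anticomplete. So each outcome of \ref{mainthm} implies that $1/n(V(G))\ge\epsilon$. This proves \ref{cover}.~\bbox

Taking $\mathcal{S}$ to be the family of all sets of cardinality at most $m$, we strengthen \ref{counting} even as a statement about cardinality:

\begin{thm}\label{dominate}
For every forest $T$ there is an integer $k$ such that for all $m\ge 0$, every $T$-free graph has either two anticomplete sets each of cardinality more than $m$, or at most $k$ vertices whose closed neighbourhoods together contain all but at most $km$ vertices.
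\end{thm}
Repeated application of \ref{counting} would give about $\log(|G|/m)$ vertices here, instead of a bounded number.

Masses were brought into this subject with chromatic number in mind. The Gy\'arf\'as-Sumner conjecture~\cite{gyarfas,sumner} says that for every forest $T$, the $T$-free graphs with bounded clique number have bounded chromatic number. The best general bound, due to Bierbaumer and Buci\'c~\cite{BB}, is polylogarithmic in the number of vertices. El-Zahar and Erd\H{o}s~\cite{EZE} asked whether bounded clique number and sufficiently large chromatic number always force two anticomplete sets of large chromatic number, and Liu and Meng~\cite{LM} recently showed that they do not. For $T$-free graphs a positive answer would follow from the Gy\'arf\'as-Sumner conjecture, and \ref{caterpillar} supplies one when $T$ is a caterpillar subdivision. We obtain it for all forests, with the chromatic numbers linear in $\chi(G)$ (logarithms are to base two):

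\begin{thm}\label{chi}
For every forest $T$ there exists $d>0$ such that for all $w\ge 2$, every non-complete $T$-free graph $G$ with $\omega(G)\le w$ has anticomplete sets $A,B$ with
$$\chi(G[A]),\ \chi(G[B])\ge w^{-d\log w}\chi(G).$$
\end{thm}
Nguyen~\cite{nguyenpure} proved a bound of this form for every excluded graph, but with $A,B$ only nearly anticomplete. He suggested that when the excluded graph is a forest, the sets can be made anticomplete and the factor polynomial in $w$. Our theorem, proved in section~\ref{sec:clique}, confirms the first suggestion; we have not proved the second.

We also leave open the best value of $\epsilon$ in \ref{mainthm}. Our proof applies Ramsey's theorem to sets of up to $|T|$ elements, so it gives a tower-type bound on $1/\epsilon$, weaker for caterpillar subdivisions than the doubly exponential bound of~\cite{cats}. At least exponential growth is necessary. To see this, let the vertices of $G$ be the $r$-subsets of an $n$-set, two being adjacent if they intersect. This graph is $K_{1,r+1}$-free, and its degrees are $o(|G|)$ as $n\to\infty$. Of any two anticomplete sets, one uses at most $n/2$ of the $n$ elements, and so has at most $2^{-r}|G|$ members.

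\section{The main proof}

We begin with an outline. We work with a long sequence of disjoint sets, called blocks, each carrying its own mass, and suppose that there is no copy of $T$ with its vertices in different blocks. The first step is taken from~\cite{pure1}, and works for masses with little change. By shrinking blocks and applying Ramsey's theorem, we arrange that any small ordered tree that occurs somewhere occurs everywhere. It follows that a set with many neighbours in one block must nearly dominate all the blocks on one side of it.

The remaining two steps are new. Although mass need have nothing to do with cardinality, we use cardinality to measure how expensive it is to find a set with many neighbours in a given pair of blocks. We show that this cost hardly depends on which block the set is drawn from, since otherwise we could attach a new branch to a tree that is known to admit none. We may then arrange the blocks in order of increasing cost, so that a set which is cheap enough for one block has little effect on later ones.

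Finally we build $T$ one branch at a time. The candidates for the root of a finished branch form a set $Z$, possibly of tiny mass, that nearly dominates some later block. The danger is that the vertices used for the rest of the tree have too many neighbours in $Z$. But each time that this happens we can hang another subtree from the vertices of $Z$, and so it happens only a bounded number of times. At several points we enlarge a set one vertex at a time until it first has many neighbours in some block; this device comes from~\cite{cats}.

Now for the definitions. For a set $X$ of vertices, $N(X)$ is the set of vertices with a neighbour in $X$. A {\em blockade} of {\em length} $K$ in a graph $G$ is a sequence $(B_1,\ldots,B_K)$ of disjoint subsets of $V(G)$, its {\em blocks}, together with a mass $\mu_i$ on each $B_i$. For any set $X$ we write $\mu_i(X)$ for $\mu_i(X\cap B_i)$. The blockade is {\em $\epsilon$-coherent} if for all distinct $i,j$:
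\begin{itemize}
\item $\mu_j(N(v))<\epsilon$ for every $v\in B_i$; and
\item there are no anticomplete $X\subseteq B_i$ and $Y\subseteq B_j$ with $\mu_i(X),\mu_j(Y)\ge\epsilon$.
\end{itemize}
A subgraph is {\em rainbow} if its vertices lie in distinct blocks. We will deduce \ref{mainthm} from the following, whose analogue for cardinality is proved in~\cite{pure1}.

\begin{thm}\label{rainbow}
For every forest $T$ there exist $K$ and $0<\epsilon\le 1$ such that every $\epsilon$-coherent blockade of length $K$ contains a rainbow copy of $T$.
\end{thm}

Every forest is an induced subgraph of a tree, so until \ref{rainbow} is proved we fix a tree $T$ with $t\ge 2$ vertices.

A {\em ranking} of a blockade gives each vertex in the union of the blocks an integer, its {\em rank}, in such a way that the vertices of $B_i$ have smaller rank than those of $B_j$ whenever $i<j$. A copy of a tree within the union of the blocks is {\em ranked} if its vertices have distinct ranks. An {\em ordered tree} is a tree with a linear order on its vertices, and a ranked copy of an ordered tree is also required to have its ranks increasing in that order. An ordered tree {\em appears} if it has a ranked copy.

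Let $0<\lambda\le 1/8$, and call a subset of $B_i$ {\em large} if its mass under $\mu_i$ is at least $\lambda$. A {\em $\lambda$-frame} is a blockade with a ranking that satisfies:
\begin{itemize}
\item[(F1)] The blockade is $\lambda$-coherent.
\item[(F2)] There is no ranked copy of $T$.
\item[(F3)] Let $J$ be an ordered tree that appears, with at most $t$ vertices, and divide $V(J)$ into consecutive intervals $J_1,\ldots,J_n$, possibly empty. Let $i_1<\cdots<i_n$, and let $A_h\subseteq B_{i_h}$ be large for $1\le h\le n$. Then there is a ranked copy of $J$ in which $J_h$ is mapped into $A_h$ for each $h$.
\end{itemize}
Reversing the order of the blocks and negating the ranks produces another $\lambda$-frame, and we will use this symmetry. The next two results adapt the ``support-invariant'', ``support-uniform'' and ``concave'' blockades of~\cite{pure1}.

\begin{thm}\label{getframe}
For all $K\ge 1$ and $0<\lambda\le 1/8$, there exist $K_0$ and $0<\epsilon\le 1$ with the following property. If $G$ has an $\epsilon$-coherent blockade of length $K_0$ with no rainbow copy of $T$, then $G$ has a $\lambda$-frame of length $K$.
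\end{thm}
\Proof
Let $\kappa=\lambda/2$ and $r=\lceil 2t/\lambda\rceil$, and let $\mathcal{J}$ be the set of ordered trees with at most $t$ vertices, up to isomorphism. By Ramsey's theorem~\cite{ramsey} there exists $K_0$ such that, however we colour the subsets of $\{1,\ldots,K_0\}$ of size at most $t$ with subsets of $\mathcal{J}$, there is a set of $Kr$ indices within which the colour of a subset depends only on its size. Let $M=|\mathcal{J}|2^{K_0}$ and $\epsilon=\lambda\kappa^M$.

Let $(A_1,\ldots,A_{K_0})$, with masses $\alpha_i$, be a blockade as in the statement. Given subsets $A_i'\subseteq A_i$ for all $i$, their {\em trace} is the set of pairs $(J,I)$, where $J\in\mathcal{J}$ and $I=\{i_1<\cdots<i_{|J|}\}$, such that some copy of $J$ has its $h$th vertex in $A'_{i_h}$ for each $h$. Choose $n\ge 0$ maximum such that there are subsets $A_i'$ with $\alpha_i(A_i')\ge\kappa^n$ for all $i$ and with trace of size at most $M-n$. (The value $n=0$ is possible, and $n\le M$.) Define a mass $\nu_i$ on $A_i'$ by $\nu_i(X)=\alpha_i(X)/\alpha_i(A_i')$. With these masses, the sets $A_i'$ form a $\lambda$-coherent blockade. By the maximality of $n$:

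\claim{1}{If $(J,I)$ is in the trace, then it remains so when each $A_i'$ with $i\in I$ is replaced by a subset $X_i$ with $\nu_i(X_i)\ge\kappa$.}

Colour each set $I$ of size at most $t$ with the set of all $J$ such that $(J,I)$ is in the trace. Keep only $Kr$ indices as provided by the choice of $K_0$, and renumber them $1,\ldots,Kr$ in order. Give the vertices of $A_i'$ rank $i$. For $1\le h\le K$, let $B_h$ be the union of the $r$ sets $A_i'$ with $(h-1)r<i\le hr$, and let $\mu_h(X)$ be the average of the corresponding numbers $\nu_i(X)$.

Each $\mu_h$ is a mass. If $\mu_h(X)\ge\lambda$ then $\nu_i(X)\ge\lambda$ for one of the corresponding $i$, and (F1) follows. A ranked copy is rainbow in the original blockade, so (F2) holds.

Finally, if $X\subseteq B_h$ is large then $\nu_i(X)\ge\kappa$ for at least $t$ values of $i$, since otherwise $\mu_h(X)<t/r+\kappa\le\lambda$. If $J\in\mathcal{J}$ appears, then $(J,I)$ is in the trace for some, and hence every, $I\subseteq\{1,\ldots,Kr\}$ of size $|J|$. These two facts and (1) imply (F3). This proves \ref{getframe}.~\bbox

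It remains to show that there is no $\lambda$-frame of length $K$ when $K$ is large and $\lambda$ is small. For the next four results, fix a $\lambda$-frame $(B_1,\ldots,B_K)$ with $K\ge 8$.

Let $X$ be a subset of the union of the blocks other than $B_i$. We say that $X$ {\em touches} $B_i$ if $B_i\cap N(X)$ is large, and that $X$ {\em spares} $B_i$ if $B_i\setminus N(X)$ is large. It may do both. If $X$ does not spare $B_i$, then $\mu_i(N(X))>1-\lambda$, and so $X$ touches $B_i$. By (F1), a large subset of one block spares no other block.

\begin{thm}\label{concave}
Let $i<j<\ell$. No subset of the union of the blocks other than $B_i,B_j,B_\ell$ touches $B_j$ and spares both $B_i$ and $B_\ell$.
\end{thm}
\Proof
Suppose that $X$ does. Let $T'$ be a subtree of $T$ with as many vertices as possible that appears in some order. By (F2), $T'\ne T$, so some $u\in V(T')$ has a neighbour in $V(T)\setminus V(T')$. By (F3) there is a ranked copy of $T'$ with $u$ in $B_j\cap N(X)$, the earlier vertices in $B_i\setminus N(X)$, and the later vertices in $B_\ell\setminus N(X)$. Adding a vertex of $X$ adjacent to the image of $u$, we obtain a ranked copy of a larger subtree of $T$, a contradiction. This proves \ref{concave}.~\bbox

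The indices $3,\ldots,K-2$, and their blocks, are called {\em inner}. The left side is {\em active} if some subset of the union of the inner blocks touches $B_1$ and spares $B_2$. Similarly, the right side is active if some such set touches $B_K$ and spares $B_{K-1}$.

\begin{thm}\label{active}
Let $p,q$ be distinct inner indices, and suppose that a subset $X$ of a third inner block touches $B_p$ and spares $B_q$. If $p<q$ then the left side is active, and if $p>q$ then the right side is active.
\end{thm}
\Proof
By symmetry we may assume that $p<q$. By \ref{concave}, $X$ does not spare $B_1$, and so touches it. Choose $X'\subseteq X$ minimal such that $X'$ touches one of $B_1,B_2$. By minimality and (F1), both $\mu_1(N(X'))$ and $\mu_2(N(X'))$ are less than $2\lambda$, and so $X'$ spares $B_1$ and $B_2$. It also spares $B_q$, so by \ref{concave} it does not touch $B_2$. Hence it touches $B_1$. This proves \ref{active}.~\bbox

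A {\em window} is a set $W=\{j,j+1\}$ with $4\le j\le K-4$; thus there are inner indices on both sides of it. For $X$ within the union of the blocks other than $B_j,B_{j+1}$, define
$$c_W(X)=\max\big(\mu_j(N(X)),\ \mu_{j+1}(N(X))\big).$$
This function is monotone and subadditive, and is less than $\lambda$ on singletons. So if $\gamma>0$ and $X$ is minimal with $c_W(X)\ge\gamma$, then $c_W(X)<\gamma+\lambda$.

A rooted tree is a {\em left tree} if it has a ranked copy in which the root has least rank, and a {\em right tree} if it has one in which the root has greatest rank. The next result lets us replace a set on one side of a window by a set of comparable cardinality on the other side.

\begin{thm}\label{transfer}
Let $W$ be a window, let $a,b$ be inner indices on opposite sides of $W$, and let $P\subseteq B_b$ be large. Then there exists $A\subseteq B_a$, with $B_a\setminus A$ not large, such that the following holds. If $\gamma\in\{\lambda,2\lambda\}$, and $Y\subseteq A$ satisfies $c_W(Y)\ge 2\gamma$, then there exists $X\subseteq P$ with $|X|\le t|Y|$ and $c_W(X)\ge\gamma$.
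\end{thm}
\Proof
Some side is active. Indeed, $B_3$ touches $B_4$; and a minimal subset of $B_3$ that touches one of $B_4,B_5$ spares both of them, so \ref{active} applies.

Call a rooted tree {\em bad} if the left side is active and it is not a left tree, or the right side is active and it is not a right tree. By (F2), $T$ is bad with any choice of root. Let $R$ be a bad rooted tree with as few vertices as possible, and let $x$ be its root; so $2\le|R|\le t$. Since the statement is symmetric, we may assume that the left side is active and $R$ is not a left tree.

\claim{1}{There are an ordered tree $J$ that appears, with $|J|\le t$ and first vertex $x$, a vertex $y$ of $J$, and a rooted tree $Q$ with $|Q|<|R|$, such that the tree $J^+$ obtained from the disjoint union of $J$ and $Q$ by joining $y$ to the root of $Q$ satisfies:
\begin{itemize}
\item if $a<b$, then $y=x$, and there is no ranked copy of $J^+$ in which $x$ has least rank;
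\item if $a>b$, then $y\ne x$ and $y$ is the last vertex of $J$, and there is no ranked copy of $J^+$ in which $x$ has least rank and $y$ has greatest rank.
\end{itemize}}

Suppose first that $a<b$. Delete an edge of $R$ incident with $x$. The component containing $x$ is a left tree, by the minimality of $R$. Let $J$ be this component, in an order that appears and starts with $x$, and let $Q$ be the other component, rooted at the end of the deleted edge. Then $J^+=R$, as required.

Now suppose that $a>b$. Let $y$ be a child of $x$ in $R$, and let $Q_1,\ldots,Q_n$ be the subtrees consisting of a child of $y$ and all its descendants, each rooted at that child (possibly $n=0$). For $0\le i\le n$, let $R_i$ be obtained from $R$ by deleting $Q_{i+1},\ldots,Q_n$. Call $i$ {\em good} if $R_i$ appears in an order with $x$ first and $y$ last.

Since $R_n=R$, the index $n$ is not good. But $0$ is good. For let $X_0$ be a set within the inner blocks that touches $B_1$ and spares $B_2$. The rooted tree $R_0\setminus y$ is a left tree, so by (F3) it has a ranked copy with $x$ in $B_1\cap N(X_0)$ and all other vertices in $B_2\setminus N(X_0)$; and we can add a vertex of $X_0$ to play the part of $y$. Hence there exists $i$ such that $i$ is good and $i+1$ is not. Take $J$ to be $R_i$, in an order showing that $i$ is good, and take $Q=Q_{i+1}$. This proves (1).

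\medskip
Let $A$ be the set of all $v\in B_a$ for which there is a ranked copy of $J$ with $y$ mapped to $v$ and all other vertices in $P$. For each $v\in A$ fix such a copy, and let $F(v)$ be the set of its vertices other than $v$. By (F3), $B_a\setminus A$ is not large.

Let $\gamma$ and $Y$ be as in the statement. We may assume that $Y$ is minimal with $c_W(Y)\ge 2\gamma$, and so $c_W(Y)<2\gamma+\lambda$. Let $X=\bigcup_{v\in Y}F(v)$. Then $X\subseteq P$ and $|X|\le t|Y|$; suppose that $c_W(X)<\gamma$. Write $W=\{p,q\}$, where $\mu_p(N(Y))\ge 2\gamma$, and define
$$P_1=(B_p\cap N(Y))\setminus N(X),\qquad P_2=B_q\setminus(N(Y)\cup N(X)).$$
Both sets are large, since $\mu_p(P_1)>\gamma$ and $\mu_q(P_2)>1-3\gamma-\lambda\ge\lambda$. In particular, $Y$ touches $B_p$ and spares $B_q$. By \ref{active} and the minimality of $R$, the tree $Q$ is a left tree if $p<q$, and a right tree if $p>q$. In either case (F3) gives a ranked copy of $Q$ with its root in $P_1$ and all other vertices in $P_2$.

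Choose $v\in Y$ adjacent to the root of this copy. This is the only edge between the copy and $F(v)\cup\{v\}$, so together they form a ranked copy of $J^+$. Since $W$ lies between $a$ and $b$, the vertex $x$ has least rank in it, and if $a>b$ then $y$ has greatest rank. This contradicts (1), and so proves \ref{transfer}.~\bbox

Now we can assign a cost to each window.

\begin{thm}\label{cost}
For each window $W$ there are an integer $s_W\ge 1$ and, for each inner index $a\notin W$, a set $E_{a,W}\subseteq B_a$ that is not large, such that for every inner index $a\notin W$:
\begin{itemize}
\item every large subset of $B_a$ includes a set $X$ with $|X|\le s_W$ and $c_W(X)\ge\lambda$; and
\item every $X\subseteq B_a\setminus E_{a,W}$ with $|X|\le t^3s_W$ satisfies $c_W(X)\le 8t^5\lambda$.
\end{itemize}
\end{thm}
\Proof
For a large subset $P$ of an inner block $B_b$ with $b\notin W$, let $\sigma(P)$ be the least cardinality of a set $X\subseteq P$ with $c_W(X)\ge\lambda$. This exists by (F1). Choose $b$ and $P$ with $\sigma(P)$ maximum, and let $s_W=\sigma(P)$. The first assertion holds by definition.

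\claim{1}{For each inner index $a\notin W$ there exists $A\subseteq B_a$, with $B_a\setminus A$ not large, such that every $Y\subseteq A$ with $c_W(Y)\ge 4\lambda$ satisfies $t^2|Y|\ge s_W$.}

If $a,b$ are on opposite sides of $W$, this follows from \ref{transfer} with $\gamma=\lambda$. Otherwise, choose an inner index $e$ on the other side of $W$. Apply \ref{transfer} to $e,b,P$, obtaining a set $A'\subseteq B_e$, which is large. Then apply it to $a,e,A'$, obtaining $A\subseteq B_a$. If $Y\subseteq A$ and $c_W(Y)\ge 4\lambda$, there exists $Y'\subseteq A'$ with $|Y'|\le t|Y|$ and $c_W(Y')\ge 2\lambda$. Hence there exists $X\subseteq P$ with $|X|\le t^2|Y|$ and $c_W(X)\ge\lambda$, and so $t^2|Y|\ge s_W$. This proves (1).

\medskip
Let $E_{a,W}=B_a\setminus A$, and let $n=\lceil s_W/(2t^2)\rceil$. Either $n=1$ or $n<s_W/t^2$. So by (F1) and (1), every $Y\subseteq A$ with $|Y|\le n$ satisfies $c_W(Y)<4\lambda$. A subset of $A$ with at most $t^3s_W$ vertices is the union of at most $2t^5$ such sets $Y$, and the second assertion follows. This proves \ref{cost}.~\bbox

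\begin{thm}\label{noframe}
There exist $K\ge 8$ and $0<\lambda\le 1/8$, depending only on $T$, such that no graph has a $\lambda$-frame of length $K$.
\end{thm}
\Proof
Define $n_1=1$, and $n_r=tn_{r-1}+2$ for $r\ge 2$. Let
$$m=n_t+t,\qquad K=2m^2+6,\qquad \eta=\frac{1}{8t},\qquad \lambda=\frac{\eta}{8mt^5}.$$
Suppose that there is a $\lambda$-frame of length $K$, and apply \ref{cost} to the $m^2$ disjoint windows $\{4,5\},\{6,7\},\ldots,\{K-4,K-3\}$. By the theorem of Erd\H{o}s and Szekeres~\cite{ES}, some $m$ of them have costs that form a monotone sequence. Reversing the frame if necessary, we obtain disjoint windows $W_1,\ldots,W_m$, in order from left to right, with costs $s_1\le\cdots\le s_m$.

For $1\le i\le m$ choose $a_i\in W_i$. Write $C_i$ for $B_{a_i}$ and $\nu_i$ for its mass, and let
$$D_i=C_i\setminus\bigcup_{j\ne i}E_{a_i,W_j}.$$
Then $\nu_i(C_i\setminus D_i)\le m\lambda\le\eta$. Applying the second assertion of \ref{cost} to each set $X\cap D_i$ gives:

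\claim{1}{If $X\subseteq\bigcup_{i\ne j}D_i$ and $|X|\le t^3s_j$, then $\nu_j(N(X))\le\eta$.}

In particular, if $z<m$ then every $X\subseteq D_z$ with $|X|\le s_m$ spares $C_m$. So \ref{concave} implies:

\claim{2}{Let $z<p<m$, and let $X\subseteq D_z$ with $|X|\le s_m$. If $X$ touches a block of the frame lying between $C_p$ and $C_m$, then $X$ does not spare $C_p$.}

Combining (2) with the first assertion of \ref{cost}, applied to $W_{d+1}$, we obtain:

\claim{3}{If $z<d\le m-2$, then every large subset of $D_z$ includes a set $Z$ with $|Z|\le s_{d+1}$ that does not spare $C_d$.}

Let $L$ be a rooted tree that is not a left tree, with as few vertices as possible; thus $2\le|L|\le t$ by (F2). Let $S_1,\ldots,S_k$ be the components obtained by deleting the root of $L$, each rooted at its neighbour of that root. Then $1\le k<t$, and each $S_h$ is a left tree. For $0\le h\le k$, let $L_h$ be the subtree of $L$ formed by its root and $S_1,\ldots,S_h$.

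For a nonempty interval $I\subseteq\{1,\ldots,m\}$, write $s(I)=s_{\max I}$. When we write inequalities between intervals and indices, we mean that they hold for all members of the intervals.

\claim{4}{Let $z<I_1<\cdots<I_k<d<m-t$, where $I_1,\ldots,I_k$ are nonempty intervals. Let $Z\subseteq D_z$ with $|Z|\le s_{d+1}$, and suppose that $Z$ does not spare $C_d$. Then there exist $h\in\{1,\ldots,k\}$, and sets $A_i'\subseteq D_i$ with $\nu_i(D_i\setminus A_i')\le 2\eta$ for $i\in I_h$, such that $Z\setminus N(U)$ touches $C_d$ for every $U\subseteq\bigcup_{i\in I_h}A_i'$ with $|U|\le t\,s(I_h)$.}

Suppose not. For $h=0,\ldots,k$ we will construct $Z_h\subseteq Z$ and a set $H_h$, such that:
\begin{itemize}
\item $\nu_d(N(Z_h))>1-(h+1)\lambda$;
\item $H_0=\emptyset$; and for $h\ge 1$, we have $|H_h|\le ht^2s(I_h)$, and $H_h$ lies within the union of the sets $D_i$ with $i\in I_1\cup\cdots\cup I_h$ or $m-t<i\le m-t+h$; and
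\item each $v\in Z_h$ is the root of a ranked copy of $L_h$ within $H_h\cup\{v\}$.
\end{itemize}
Start with $Z_0=Z$. Now let $1\le h\le k$, and suppose that $Z_{h-1}$ and $H_{h-1}$ are defined. Let $f=m-t+h$, and let
$$F=D_f\setminus(N(Z)\cup N(H_{h-1})).$$
By (1), $\nu_f(F)\ge 1-3\eta$, so $F$ is large.

For $i\in I_h$, let $A_i'$ be the set of vertices in $D_i\setminus N(H_{h-1})$ that are the root of a ranked copy of $S_h$ with all other vertices in $F$. Since $S_h$ is a left tree, (F3) implies that the other vertices of $D_i\setminus N(H_{h-1})$ do not form a large set. Also $|H_{h-1}|\le t^3s_i$, so $\nu_i(N(H_{h-1}))\le\eta$ by (1). Hence $\nu_i(D_i\setminus A_i')\le\eta+\lambda\le 2\eta$.

Since (4) is assumed false, there exists $U\subseteq\bigcup_{i\in I_h}A_i'$, with $|U|\le t\,s(I_h)$, such that $Z\setminus N(U)$ does not touch $C_d$. Let $Z_h=Z_{h-1}\cap N(U)$. Let $H_h$ be obtained from $H_{h-1}$ by adding, for each $u\in U$, the vertices of one copy of $S_h$ rooted at $u$ as above. The first bullet holds by subadditivity, and the second because we added at most $t^2s(I_h)$ vertices.

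For the third, let $v\in Z_h$, and choose a neighbour $u\in U$ of $v$. The copy of $S_h$ rooted at $u$ is anticomplete to $H_{h-1}$, and $u$ is its only vertex adjacent to $v$. It lies in blocks disjoint from $H_{h-1}\cup\{v\}$. So it extends a ranked copy of $L_{h-1}$ rooted at $v$ to a ranked copy of $L_h$. This completes the construction.

Since $(k+1)\lambda<1$, the set $Z_k$ is nonempty. So there is a ranked copy of $L$ with its root in $C_z$ and all other vertices in later blocks, contradicting that $L$ is not a left tree. This proves (4).

\claim{5}{Let $R$ be a rooted tree with $r\le t$ vertices, and let $I\subseteq\{1,\ldots,m-t\}$ be an interval with $|I|\ge n_r$. For each $i\in I$, let $A_i\subseteq D_i$ with $\nu_i(A_i)\ge 4r\eta$. Then there exist $p\in I$, $P\subseteq A_p$ and $U\subseteq\bigcup_{i\in I\setminus\{p\}}A_i$, such that
$$\nu_p(A_p\setminus P)\le 4(r-1)\eta,\qquad |U|\le (r-1)s(I),$$
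and each $v\in P$ is the root of a ranked copy of $R$ within $U\cup\{v\}$.}

Note that such a set $P$ is large, since $\nu_p(P)\ge 4\eta$. We use induction on $r$. If $r=1$, take any $p\in I$, with $P=A_p$ and $U=\emptyset$.

Let $r\ge 2$, and delete an edge of $R$ incident with the root. This leaves rooted trees $R_1$, containing the root of $R$, and $R_2$, rooted at the other end of the edge. Let them have $r_1$ and $r_2$ vertices respectively. Since $k+1\le t$, we can choose intervals and indices
$$I_0<I_1<\cdots<I_k<d<d+1$$
within $I$, where each of the intervals has $n_{r-1}$ members.

Apply the inductive hypothesis to $R_2$ and the sets $A_i$ $(i\in I_0)$. We obtain $z\in I_0$, a large set $P_2\subseteq A_z$, and a set $U_2$. By (3), there exists $Z\subseteq P_2$ with $|Z|\le s_{d+1}$ that does not spare $C_d$. Let $h$ and $A_i'$ $(i\in I_h)$ be as in (4), and for $i\in I_h$ define
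$$A_i''=(A_i\cap A_i')\setminus N(U_2).$$
Since $|U_2|\le t\,s(I_0)\le ts_i$, (1) implies that $\nu_i(A_i\setminus A_i'')\le 3\eta$. Hence $\nu_i(A_i'')\ge 4r_1\eta$.

Now apply the inductive hypothesis to $R_1$ and the sets $A_i''$ $(i\in I_h)$, obtaining $p\in I_h$, a set $P_1\subseteq A_p''$, and a set $U_1$ with $|U_1|\le t\,s(I_h)$. By the choice of $h$ and the sets $A_i'$, the set $Z'=Z\setminus N(U_1)$ touches $C_d$. By (2), it does not spare $C_p$. Define
$$P=P_1\cap N(Z'),\qquad U=U_1\cup U_2\cup Z'.$$
Then $U\subseteq\bigcup_{i\in I\setminus\{p\}}A_i$, and
$$\nu_p(A_p\setminus P)\le 3\eta+4(r_1-1)\eta+\lambda\le 4(r-1)\eta,$$
$$|U|\le\big((r_1-1)+(r_2-1)+1\big)s(I)=(r-1)s(I).$$

Let $v\in P$, and choose a neighbour $u\in Z'$ of $v$. There is a ranked copy of $R_1$ rooted at $v$ within $U_1\cup\{v\}$, and a ranked copy of $R_2$ rooted at $u$ within $U_2\cup\{u\}$. The first uses blocks indexed by $I_h$, and the second uses blocks indexed by $I_0$. The set $U_2$ is anticomplete to $U_1\cup\{v\}$, by the definition of the sets $A_i''$; and $u$ has no neighbour in $U_1$, by the definition of $Z'$. Thus $uv$ is the only edge between the two copies, and together they form a ranked copy of $R$. This proves (5).

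\medskip
Finally, apply (5) to $T$, with any root, taking $I=\{1,\ldots,n_t\}$ and $A_i=D_i$. This is permitted because $\nu_i(D_i)\ge 1-\eta\ge 4t\eta$. The resulting set $P$ is nonempty, so there is a ranked copy of $T$, contrary to (F2). This proves \ref{noframe}.~\bbox

Together, \ref{getframe} and \ref{noframe} prove \ref{rainbow}. To pass from blockades to graphs we use an observation from~\cite{cats}.

\begin{thm}\label{split}
Let $K\ge 1$ be an integer, and let $\mu$ be a mass on $V$ with $\mu(\{v\})<1/(2K)$ for all $v\in V$. Then $V$ has $K$ disjoint subsets each of mass at least $1/(2K)$.
\end{thm}
\Proof
Choose the sets in turn, each minimal subject to having mass at least $1/(2K)$ and being disjoint from its predecessors. By minimality each has mass less than $1/K$. So while fewer than $K$ sets have been chosen, the unused elements have mass at least $1/K$, and we can continue. This proves \ref{split}.~\bbox

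\noindent{\bf Proof of \ref{mainthm}.}\ \
Let $K$ and $\epsilon_0$ satisfy \ref{rainbow} for the forest $T$, and let $\epsilon=\epsilon_0/(2K)$. Suppose that $G$ is $T$-free, and that $\mu$ is a mass on $G$ for which all three outcomes fail. By \ref{split} there are disjoint sets $B_1,\ldots,B_K$, each of mass at least $1/(2K)$. Give $B_i$ the mass $\mu_i(X)=\mu(X)/\mu(B_i)$ for $X\subseteq B_i$. Since the second and third outcomes fail, this blockade is $\epsilon_0$-coherent. By \ref{rainbow}, $G$ contains a copy of $T$, a contradiction. This proves \ref{mainthm}.~\bbox

\section{Bounded clique number}\label{sec:clique}

The neighbourhood of a vertex has smaller clique number than the whole graph, so repeated use of \ref{mainthm} gives \ref{chi} with a factor exponentially small in $w$. To do better, we combine \ref{rainbow} with the greedy embedding argument of Erd\H{o}s and Hajnal~\cite{EH}. The use of that argument for masses, and the halving of the clique number in \ref{cliquemass}, follow Nguyen~\cite{nguyenpure}.

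\begin{thm}\label{densepair}
For every forest $T$ there exists $c>0$ such that, if $0<x\le 1/2$ and $\mu$ is a mass on a $T$-free graph $G$, then one of the following holds:
\begin{itemize}
\item some vertex has mass at least $x^c$;
\item there are two anticomplete sets each of mass at least $x^c$;
\item there are disjoint sets $A,B$, each of mass at least $x^c$, such that $\mu(B\setminus N(v))<x\mu(B)$ for every $v\in A$.
\end{itemize}
\end{thm}
\Proof
Let $t=|T|$, and let $K,\epsilon$ satisfy \ref{rainbow}; we may assume that $K\ge t\ge 2$. Choose $K_0$ such that every colouring of the pairs from $\{1,\ldots,K_0\}$ with three colours has a monochromatic set of size $K$, and let $M=K_0^2$. Define $y_M=x\min(\epsilon,1/t)$, and $y_n=y_{n+1}^{t+1}$ for $0\le n<M$. Since $y_0$ is a constant times a fixed power of $x$, we can choose $c$, independent of $x$, such that $x^c\le\epsilon y_0^M/(2K_0)$ for all $0<x\le 1/2$. Suppose that all three outcomes fail.

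Call an ordered pair $(A,B)$ of disjoint sets {\em $y$-sparse} if $\mu(B\cap N(v))<y\mu(B)$ for every $v\in A$. Choose $n\in\{0,\ldots,M\}$ maximum such that there are disjoint sets $A_1,\ldots,A_{K_0}$, each of mass at least $y_0^n/(2K_0)$, and a set $\Sigma$ of at least $n$ ordered pairs of distinct indices, with $(A_i,A_j)$ $y_n$-sparse for all $(i,j)\in\Sigma$. By \ref{split}, the value $n=0$ is possible. There are fewer than $M$ ordered pairs of distinct indices, so $n<M$. Let $y=y_{n+1}$.

\claim{1}{Let $i\ne j$ with $(i,j)\notin\Sigma$, and let $B\subseteq A_j$ with $\mu(B)\ge y^t\mu(A_j)$. Then each of the sets
$$\{v\in A_i:\mu(B\cap N(v))<y\mu(B)\},\qquad \{v\in A_i:\mu(B\setminus N(v))<y\mu(B)\}$$
has mass less than $y^t\mu(A_i)$.}

If this is false for the first set, replace $A_i$ by that set and $A_j$ by $B$. The pairs in $\Sigma$ are now $y$-sparse, because $y_n/y^t=y$, and so is the pair $(i,j)$. Since $y^t\ge y_0$, this contradicts the maximality of $n$. If it is false for the second set, then that set and $B$ satisfy the third outcome. This proves (1).

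\claim{2}{There are no distinct $i_1,\ldots,i_t$ with $(i_g,i_h)\notin\Sigma$ for all $g<h$.}

Suppose that there are, and embed the vertices of $T$ in turn, the $g$th in $A_{i_g}$. We maintain that after $g$ steps, for each $h>g$, the vertices in $A_{i_h}$ with the correct adjacencies to those already chosen have mass at least $y^g\mu(A_{i_h})$. At step $g$, the candidates have mass at least $y^{t-1}\mu(A_{i_g})$. By (1), those that would violate the condition for some $h>g$ have mass at most $(t-1)y^t\mu(A_{i_g})$, which is smaller. So the embedding can be completed, contradicting that $G$ is $T$-free. This proves (2).

\medskip
Give a pair $i<j$ the first colour if $(i,j)\notin\Sigma$, the second if $(i,j)\in\Sigma$ and $(j,i)\notin\Sigma$, and the third otherwise. By (2), a monochromatic set of $K$ indices has the third colour. The corresponding sets $A_i$, with masses $\mu(X)/\mu(A_i)$, form a blockade that satisfies the first condition for $\epsilon$-coherence, since $y_n\le\epsilon$. By \ref{rainbow} it fails the second. So there are two anticomplete sets each of mass at least $\epsilon y_0^n/(2K_0)\ge x^c$, a contradiction. This proves \ref{densepair}.~\bbox

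\begin{thm}\label{cliquemass}
For every forest $T$ there exists $d>0$ such that, if $w\ge 2$ and $\mu$ is a mass on a $T$-free graph $G$ with $\omega(G)\le w$, then either some vertex has mass at least $w^{-d\log w}$, or two anticomplete sets both do.
\end{thm}
\Proof
Take $c$ from \ref{densepair}, and let $x=1/(2w)$ and $\delta=x^c/2$. We show by induction on $j\ge 0$ that if in addition $\omega(G)<2^{j+1}$, then some vertex, or each of two anticomplete sets, has mass at least $\delta^{j+1}$.

We may assume that the third outcome of \ref{densepair} holds, with sets $A,B$. Let $B'$ be the set of vertices in $B$ adjacent to every vertex of some fixed maximum clique of $G[A]$. Then
$$\mu(B')\ge(1-wx)\mu(B)\ge\delta,\qquad \omega(G[A])+\omega(G[B'])\le\omega(G).$$
Both $A$ and $B'$ are nonempty, so $j\ge 1$. One of them induces a graph with clique number less than $2^j$, and the claim follows from the inductive hypothesis applied to that graph, with $\mu$ rescaled.

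Now take $j=\lfloor\log w\rfloor$. Since $w\ge 2$, we have $\delta^{j+1}\ge w^{-d\log w}$ for some $d$ depending only on $c$. This proves \ref{cliquemass}.~\bbox

\noindent{\bf Proof of \ref{chi}.}\ \
Apply \ref{cliquemass} with $\mu(X)=\chi(G[X])/\chi(G)$. If it gives two anticomplete sets, we are done. Otherwise $w^{-d\log w}\chi(G)\le 1$, and since $G$ is not complete, we may take $A$ and $B$ to consist of two nonadjacent vertices, one each. This proves \ref{chi}.~\bbox

\end{document}
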